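\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Map}{Map}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Cohomological Tambara functors and self-maps of an orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tambara functors, Burnside ring}
\subjclass[2020]{55P91, 19A22}

\begin{document}

\begin{abstract}
We give a short proof of Chan's theorem, conjectured by Balchin, Quigley, and Spitz, that multiplicatively cohomological Tambara functors are additively cohomological. The proof counts orbits in the set of functions $K/H\to K/H$, for $H$ a maximal subgroup of $K$. It uses neither Sylow subgroups nor the previously known nilpotent case, and it gives a condition which is necessary as well as sufficient.
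\end{abstract}

\maketitle

\section{Introduction}

Tambara functors play the role of commutative rings in equivariant algebra. They were introduced in \cite{Tambara} to describe the structure shared by Burnside rings, representation rings, and even degree group cohomology. For a finite group $G$, a $G$-Tambara functor $T$ provides a commutative ring $T(G/H)$ for each subgroup $H$. Among its structure maps are, for $H\leq K\leq G$, a restriction, a transfer, and a norm
\[
  \res^K_H\colon T(G/K)\to T(G/H),
  \qquad
  \tr^K_H,\ \nm^K_H\colon T(G/H)\to T(G/K).
\]

The transfer and norm behave like a sum and a product indexed by $K/H$, and one can ask that they act on restricted elements as an ordinary sum and product would. We say $T$ is \emph{additively cohomological} if
\[
  \tr^K_H\res^K_H(x)=|K/H|\cdot x
\]
for all $H\leq K\leq G$ and $x\in T(G/K)$, and \emph{multiplicatively cohomological} if
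\[
  \nm^K_H\res^K_H(x)=x^{|K/H|}
\]
for all such $H$, $K$, and $x$.

Balchin, Quigley, and Spitz showed that the second condition implies the first when $G$ is nilpotent, and conjectured that no assumption on $G$ is needed \cite[Theorem 59 and Conjecture 60]{BQS}. Their conjecture was settled by Chan, and the purpose of this note is to give a simpler proof.

\begin{introtheorem}[{\cite[Theorem A]{Chan}}]\label{thm:A}
For every finite group $G$, a $G$-Tambara functor which is multiplicatively cohomological is additively cohomological.
\end{introtheorem}

Chan works in the universal multiplicatively cohomological quotient of the Burnside Tambara functor, for a counterexample $G$ of least order. He shows that the elements $|G/K|-\tr^G_K(1)$ are nilpotent, deduces that they are torsion, and combines the resulting relations over the Sylow subgroups of $G$. This requires two primes to divide $|G|$, so $p$-groups are handled by appeal to the theorem of Balchin, Quigley, and Spitz.

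Our proof replaces these steps, including the nilpotent case, by a single count carried out in $T$ itself. We apply the multiplicative relation to $x=\tr^K_H(1)$, with $H$ maximal in $K$. Its left side is then the class of the $K$-set of all functions $K/H\to K/H$, and the equality $x=|K/H|$ can be read off from the orbits of this set. As no other instance of the relation is used, we obtain the following sharper statement, which contains Theorem~\ref{thm:A}.

\begin{introtheorem}\label{thm:B}
Let $G$ be a finite group. A $G$-Tambara functor is additively cohomological if and only if
\begin{equation}\label{eq:test}\tag{$*$}
  \nm^K_H\res^K_H\bigl(\tr^K_H(1)\bigr)=\bigl(\tr^K_H(1)\bigr)^{|K/H|}
\end{equation}
whenever $K\leq G$ and $H$ is a maximal subgroup of $K$.
\end{introtheorem}

We keep two ingredients of Chan's argument. One is induction on the order of the group, combined with transitivity of transfers as in \cite[Lemma 4.5]{Chan}. The other is that transfers from proper subgroups annihilate any element whose proper restrictions vanish \cite[Proposition 4.4]{Chan}. Writing $1$ as a sum of transfers, and using norms to do so, are classical devices of induction theory; see Dress \cite{Dress}. We know \cite{BQS} only through the account in \cite{Chan}. Since maximal subgroups of nilpotent groups are normal, the normal case of our count may overlap with the argument given there.

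\medskip
\noindent\textbf{Organization:} Section~\ref{sec:background} collects standard facts about Tambara functors. In Section~\ref{sec:reduction} we reduce both theorems to a statement about one maximal subgroup, which is proved in Section~\ref{sec:proof}.

\section{Tambara functors}\label{sec:background}

Nothing in this section is new; see \cite{Tambara,Strickland} for the full definition and the basic theory. Throughout, $G$ is a finite group and $T$ is a $G$-Tambara functor. Maximal subgroups are proper, and an integer also denotes its image in any ring.

In Tambara's formulation, $T$ assigns a commutative ring $T(U)$ to each finite $G$-set $U$ and takes disjoint unions to products. A $G$-map $f\colon U\to V$ functorially induces a ring map $\res_f\colon T(V)\to T(U)$, an additive map $\tr_f\colon T(U)\to T(V)$, and a map of multiplicative monoids $\nm_f\colon T(U)\to T(V)$. The operations in the introduction come from the projection $G/H\to G/K$. We use three relations among these maps.
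\begin{enumerate}
  \item (Frobenius reciprocity) For $H\leq K$ and $x\in T(G/K)$,
  \[
    x\cdot\tr^K_H(1)=\tr^K_H\res^K_H(x).
  \]
  \item (base change) If $p'$ is the pullback of $p$ along $f$, then $\res_f\tr_p(1)=\tr_{p'}(1)$.
  \item (distributive law) Given $p\colon U\to V$ and $f\colon V\to W$, let $q\colon P\to W$ be the $G$-map whose fiber over $w$ is the set of sections of $p$ over $f^{-1}(w)$, with $G$ acting by conjugation. Then $\nm_f\tr_p(1)=\tr_q(1)$.
\end{enumerate}
The last two are Tambara's axioms for pullback squares and exponential diagrams, evaluated at $1$ and simplified using the fact that restrictions and norms preserve $1$.

\begin{definition}
For $K\leq G$ and a finite $K$-set $Y$, let $[Y]=\tr_p(1)\in T(G/K)$, where $p\colon G\times_KY\to G/K$ is the projection. In terms of orbits,
\[
  [Y]=\sum_i\tr^K_{L_i}(1)
  \qquad\text{when}\qquad
  Y\cong\coprod_i K/L_i.
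\]
In particular, each fixed point of $Y$ contributes $1$ to $[Y]$.
\end{definition}

This is the usual map from the Burnside Tambara functor to $T$, and the next lemma records its compatibility with restrictions and norms. For $K$-sets $X$ and $Y$, write $\Map(X,Y)$ for the set of all functions $\varphi\colon X\to Y$, with the action $(k\varphi)(x)=k\,\varphi(k^{-1}x)$.

\begin{lemma}\label{lem:sets}
For $H\leq K\leq G$ and any finite $K$-set $Y$,
\[
  \res^K_H[Y]=[Y|_H]
  \qquad\text{and}\qquad
  \nm^K_H\res^K_H[Y]=[\Map(K/H,Y)].
\]
\end{lemma}
\begin{proof}
The pullback of $G\times_KY\to G/K$ along $f\colon G/H\to G/K$ is the projection $p'\colon G\times_HY\to G/H$, so base change gives the first formula. For the second, apply the distributive law to $p'$ and $f$. Over $f^{-1}(eK)=K/H$, the map $p'$ is the projection of $K$-sets $K/H\times Y\to K/H$, whose sections form the $K$-set $\Map(K/H,Y)$. Hence $P\cong G\times_K\Map(K/H,Y)$ over $G/K$.
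\end{proof}

\section{A reduction}\label{sec:reduction}

The following statement is the inductive step in our argument.

\begin{theorem}\label{thm:step}
Let $H$ be a maximal subgroup of $K\leq G$, and put $t=\tr^K_H(1)$ and $n=|K/H|$. Suppose that $\nm^K_H\res^K_H(t)=t^n$, and that $\res^K_L(t)=n$ for every proper subgroup $L<K$. Then $t=n$.
\end{theorem}

We first explain how it gives the results in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Suppose that $T$ satisfies \eqref{eq:test}, as it does if it is multiplicatively cohomological. We show by induction on $|K|$ that $[Y]=|Y|$ for every finite $K$-set $Y$. Taking $Y$ to be an orbit and applying Frobenius reciprocity then shows that $T$ is additively cohomological.

By additivity we may assume $Y=K/J$. The case $J=K$ is clear, so suppose $J$ lies in a maximal subgroup $H$ of $K$. By Lemma~\ref{lem:sets} and the inductive hypothesis, $\tr^K_H(1)=[K/H]$ restricts to $|K/H|$ on every proper subgroup of $K$. Theorem~\ref{thm:step} therefore gives $\tr^K_H(1)=|K/H|$. Using the inductive hypothesis for $H$, we conclude that
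\[
  [K/J]=\tr^K_H\tr^H_J(1)=|H/J|\cdot\tr^K_H(1)=|K/J|.
\]

For the converse in Theorem~\ref{thm:B}, suppose $T$ is additively cohomological. Then $[Y]=|Y|$ for all $Y$, so by Lemma~\ref{lem:sets} both sides of \eqref{eq:test} equal $|K/H|^{|K/H|}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:step}}\label{sec:proof}

It remains to carry out the count.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
For every proper subgroup $L<K$, Frobenius reciprocity gives
\begin{equation}\label{eq:kill}
  (t-n)\cdot\tr^K_L(1)=\tr^K_L\res^K_L(t-n)=0.
\end{equation}
Taking $L=H$ shows that $t^2=nt$. Let $E=\Map(K/H,K/H)$. Since $t=[K/H]$, Lemma~\ref{lem:sets} and the hypothesis on the norm yield
\begin{equation}\label{eq:count}
  [E]=\nm^K_H\res^K_H(t)=t^n=n^{n-1}t.
\end{equation}
The fixed points of $E$ are the equivariant maps $K/H\to K/H$, of which there are $|N_K(H)/H|$. As $H$ is maximal, its normalizer $N_K(H)$ is either $H$ or $K$.

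If $N_K(H)=H$, then $E$ has exactly one fixed point, so \eqref{eq:count} reads
\[
  1+\sum_i\tr^K_{L_i}(1)=n^{n-1}t
\]
with every $L_i$ proper in $K$. Multiplying by $t-n$ and applying \eqref{eq:kill} leaves $t-n=0$.

If $N_K(H)=K$, then $E$ has $n$ fixed points. Moreover, $H$ acts trivially on $K/H$ and hence on $E$. By maximality, the other $n^n-n$ points of $E$ have stabilizer exactly $H$, so they form $n^{n-1}-1$ copies of $K/H$. Now \eqref{eq:count} reads
\[
  n+(n^{n-1}-1)\,t=n^{n-1}t,
\]
which says that $t=n$.
\end{proof}

We close with the smallest instance of each case.

\begin{example}
Let $K=S_3$ and $H=C_2$, so that $E$ consists of the $27$ self-maps of a three element set. Its orbits are the identity, the transpositions, the $3$-cycles, the constant maps, and three free orbits of maps with two element image. Equation \eqref{eq:count} becomes
\[
  1+2t+\tr^{S_3}_{C_3}(1)+3\tr^{S_3}_e(1)=9t,
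\]
which expresses $1$ in terms of transfers from proper subgroups.

Now let $K=C_2$ and $H=e$. The two bijections in $E$ are fixed, and the two constant maps form a free orbit. Equation \eqref{eq:count} becomes $2+t=2t$.
\end{example}

\end{document}
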